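\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3.5cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Sharp non-asymptotic expansions of the distribution function\\ of an arbitrary L\'evy process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound from above and from below the error made by replacing the tail probabilities of a real L\'evy process at time $t$ by a polynomial in $t$ of given degree. The bounds hold for every triplet and every $t>0$, with constants depending only on the degree. They yield a necessary and sufficient condition for a uniform expansion of each order. For L\'evy densities dominated by an $\alpha$-stable one, we also find the best leading constant in the approximation of $\PP(|X_t|>\eps)$ by $t\nu(|x|>\eps)$, for all $\alpha\in(0,2)$ and without symmetry.
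\end{abstract}

\section{Introduction and motivations}

A L\'evy process is specified by its triplet, and its distribution function is seldom explicit. Over a short time a large increment is typically caused by a single jump, so one approximates the tail of $X_t$ by $t$ times the tail of the L\'evy measure. The error in this approximation governs the bias of estimators of the L\'evy density built from discrete observations (see \cite{FH,DM2}). The purpose of this paper is to determine its size.\\

Let $X$ have triplet $(b,\Sigma^2,\nu)$ for the truncation function $\1_{|y|\le1}$. For $r>0$, write
\[
X_t=Y_t(r)+Z_t(r),
\]
where $Z_t(r)$ is the sum of the $N_t(r)$ jumps of modulus larger than $r$ made up to time $t$. The two processes are independent, $N(r)$ has intensity $\lambda_r:=\nu(|y|>r)$, and $Y_1(r)$ has mean and variance
\[
b(r):=b+\int y(\1_{|y|\le r}-\1_{|y|\le1})\nu(dy),\qquad \sigma^2(r):=\Sigma^2+\int_{|y|\le r}y^2\nu(dy).
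\]
The activity of $X$ at scale $r$ is measured by the function of Pruitt \cite{P},
\[
h(r):=\lambda_r+\frac{\sigma^2(r)}{r^2}+\frac{|b(r)|}{r}.
\]
To treat both half-lines at once we use the signed tails
\[
T_t(x):=\begin{cases}\PP(X_t>x),&x>0,\\-\PP(X_t\le x),&x<0,\end{cases}\qquad
T(x):=\begin{cases}\nu((x,\infty)),&x>0,\\-\nu((-\infty,x]),&x<0.\end{cases}
\]
It is classical (see \cite[Chapter I]{B}) that
\begin{equation}\label{eq:limit}
\lim_{t\to0}T_t(x)/t=T(x)\qquad\text{if }x\ne0\text{ and }\nu(\{x\})=0.
\end{equation}

Higher order expansions were considered by R\"uschendorf and Woerner \cite{RW}. Figueroa-L\'opez and Houdr\'e \cite{FH} corrected them and proved an expansion of order $n$, with a remainder $O(t^{n+1})$ uniform away from the origin, when the L\'evy density $f$ has $2n+1$ bounded derivatives there. For $n=1$ and a fixed level, they only need $f$ to be bounded away from the origin and $C^1$ near that level, or continuous near it if $X$ has finite variation. A bivariate version under smoothness assumptions is in \cite[Appendix C]{BEV}. Marchal \cite{M} gave examples in which irregular L\'evy measures produce fractional powers of $t$.

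The closest work is that of Duval and Mariucci \cite{DM}, who obtained non-asymptotic bounds on $|\PP(|X_t|>\eps)-t\lambda_\eps|$, explicit in $\eps$. They assume that $f(y)\le M|y|^{-1-\alpha}$ for $|y|\le2$, that $\Sigma=0$, that the drift has a prescribed value and that $t$ is below an explicit threshold. Their rate is $t^2$ for $\alpha<1$. For $\alpha\ge1$ they treat symmetric processes and obtain $t^{1+1/\alpha}$, with a logarithm if $\alpha=1$, or $t^2$ if $f$ is Lipschitz near $\eps$ (Theorems 2, 4 and 5 there). They indicate that their proofs can be adapted to asymmetric processes, other drifts and a Gaussian part.

All these positive results give sufficient conditions. Our main result, Theorem \ref{th:exact}, is a two-sided estimate of the remainder which holds at every order and for every L\'evy process. It gives a necessary and sufficient condition for the expansion of \cite{FH} (Corollary \ref{cor:iff}) and leads to the optimal smoothness: for small jumps of index $\alpha$, the threshold is $n\alpha-1$ derivatives of $f$ in place of $2n+1$ (Theorem \ref{th:holder}). At a single level, Theorem \ref{th:point} is a bound with numerical constants for an arbitrary triplet. It shows that the Lipschitz condition of \cite{DM} can be lowered to a H\"older condition of any order $\beta>\alpha-1$, and this range is optimal. Finally, Theorem \ref{th:const} identifies the best leading constant under the domination condition of \cite{DM}, for every $\alpha\in(0,2)$.\\

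The results are stated and discussed in Section \ref{sec:main} and proved in Section \ref{sec:proofs}. The proofs of the lemmas are collected in Appendix \ref{sec:app}.

\section{Non-asymptotic expansions}\label{sec:main}

Whenever $M,\eps>0$ and $\alpha\in(0,2]$ are given, we put
\[
u:=Mt\eps^{-\alpha},\qquad v:=u+th(\eps),\qquad
\Psi_{n,\gamma}(u):=\begin{cases}u^{n+1},&\gamma>n\alpha,\\ u^{n+1}\log(e+1/u),&\gamma=n\alpha,\\ u^{1+\gamma/\alpha},&\gamma<n\alpha.\end{cases}
\]

\subsection{The first order at a given level}

\begin{theorem}\label{th:point}
Let $X$ be any L\'evy process, $0<\eps\le x$ and $a\in\R$. Let $\omega\ge0$ be a nondecreasing function on $(0,\infty)$ such that $\omega(y)/y^2$ is nonincreasing and
\[
|T(x-y)-T(x)-ay|\le\omega(|y|),\qquad 0<|y|\le\eps/2.
\]
Then, for all $t>0$ and $r\in(0,\eps]$ with $th(r)\le1$,
\[
|\PP(X_t>x)-tT(x)|\le t^2h(\eps)\big(370\,h(\eps)+3|a|\eps\big)+4t\,\omega(r)+4t^2\int_{r<|y|\le\eps}\omega(|y|)\nu(dy).
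\]
If $th(\eps)>1$, the first term alone is an upper bound.
\end{theorem}

This puts no restriction on $\nu$: one may always take $a=0$ and $\omega(y)=\sup_{0<z\le\eps/2}(1\wedge y^2z^{-2})\nu([x-z,x+z])$. The left tail is handled by considering $-X$.

\begin{corollary}\label{cor:class}
Let $\alpha\in(0,2)$, $\beta\in[0,1]$ and $0<\eps\le x$. Assume that $\nu$ has a density $f$ with $f(y)\le M(|y|\wedge\eps)^{-1-\alpha}$ for $0<|y|\le x+\eps$ and, if $\beta>0$,
\[
|f(\pm x+y)-f(\pm x)|\le M\eps^{-1-\alpha}(|y|/\eps)^\beta,\qquad |y|<\eps/4.
\]
There is $C=C(\alpha,\beta)$ such that, for all $t>0$,
\[
|\PP(|X_t|>x)-t\lambda_x|\le C\Big(\Psi_{1,1+\beta}(u)+v^2+u\big(\Sigma\sqrt t/\eps\big)^{1+\beta}\Big).
\]
\end{corollary}

With $\eps=x\wedge1$, $\Sigma=0$ and $\beta\in\{0,1\}$ these are the rates of \cite{DM}. They now hold without symmetry, for any drift and for all $t$, and the bound no longer grows with the level $x$.

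\subsection{Best constants under stable domination}

Let $p(y):=y^{-1-\alpha}$ for $y>0$. For $\alpha\in[1,2)$ define
\[
k_\alpha:=\frac{\pi}{\Gamma(1+\alpha)\sin(\pi\alpha/2)},\qquad
\Theta_\alpha(u):=\begin{cases}2u^2\log_+(1/u),&\alpha=1,\\[2pt] \frac2\pi\Gamma(1-1/\alpha)\,k_\alpha^{1/\alpha}\,u^{1+1/\alpha},&1<\alpha<2.\end{cases}
\]
For $\alpha\in(0,1)$ define, with $1/\Gamma(0)=0$,
\begin{align*}
c_\alpha^+&:=\frac1{\alpha^2}\Big(1-\frac{\Gamma(1-\alpha)^2}{\Gamma(1-2\alpha)}\Big),\qquad
c_\alpha^-:=\frac2{\alpha^2}+\iint_{x,y>1,\ |x-y|<1}p(x)p(y)\,dx\,dy+2j_\alpha,\\
j_\alpha&:=\int_0^1p(y)\Big(\int_1^{1+y}p(z)dz-\int_{y\wedge(1-y)}^yp(z)dz\Big)_+dy.
\end{align*}

\begin{theorem}\label{th:const}
Let $\Sigma=0$, let $\nu$ have a density $f$ and set $\mathcal R:=\PP(|X_t|>\eps)-t\lambda_\eps$. The following holds for all $t,\eps>0$, with $C=C(\alpha)$.
\begin{itemize}
\item If $\alpha\in[1,2)$ and $f(y)\le Mp(|y|)$ for $0<|y|\le2\eps$, then
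\[
|\mathcal R|\le\Theta_\alpha(u)+Cv^2.
\]
For the symmetric process with $f(y)=Mp(|y|)\1_{|y|\le\eps}$, one has $v\le Cu$ and $\mathcal R\ge\Theta_\alpha(u)-Cu^2$.
\item If $\alpha\in(0,1)$, $f(y)\le Mp(|y|)$ for all $y\ne0$ and $X$ is the sum of its jumps, then, with $\delta:=\frac12\wedge(\frac1\alpha-1)$,
\[
-c_\alpha^-u^2-Cu^{2+\delta}\le\mathcal R\le c_\alpha^+u^2+Cu^{2+\delta}.
\]
Each of the values $c_\alpha^+u^2$ and $-c_\alpha^-u^2$ is attained, up to $Cu^{2+\delta}$, by a process of this class which does not depend on $t$.
\end{itemize}
\end{theorem}

The processes attaining $\Theta_\alpha$ and $c_\alpha^+$ have no jump larger than $\eps$. These constants are therefore also the best ones for the small jumps, which are the subject of Theorems 1 and 3 of \cite{DM}.

\subsection{The remainder at any order}

We now let the level vary. For $n\ge1$ set
\[
E_n(t,\eps):=\sup_{|x|>\eps}\ \inf_{\deg q<n}\ \sup_{0<s\le t}\Big|\frac{T_s(x)}s-q(s)\Big|,
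\]
the infimum being over polynomials. By \eqref{eq:limit} and right-continuity in $x$,
\[
E_1(t,\eps)\le\sup_{|x|>\eps}\sup_{0<s\le t}|T_s(x)/s-T(x)|\le2E_1(t,\eps),
\]
so $E_1$ is the rate of convergence in \eqref{eq:limit}. Let
\[
Lg(x):=-bg'(x)+\frac{\Sigma^2}2g''(x)+\int\big(g(x-y)-g(x)+yg'(x)\1_{|y|\le1}\big)\nu(dy)
\]
be the generator of $-X$. Its powers act on bounded functions in the sense of distributions. Fix once and for all a smooth $\phi:\R\to[0,1]$ which vanishes on $[-1,1]$ and equals $1$ outside $(-2,2)$. Define
\[
G_\eps(x):=\phi(x/\eps)T(x),\qquad
K_n(t,\eps):=\inf\big\{\|G_\eps-g\|_\infty+t^n\|L^ng\|_\infty:\ g,L^ng\in L^\infty(\R)\big\}.
\]
This $K$-functional is defined directly from the triplet. It measures the smoothness of the tail of $\nu$ in the scale given by $L$.

\begin{theorem}\label{th:exact}
For each $n\ge1$ there is $C_n$ such that, for every L\'evy process and all $t,\eps>0$,
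\begin{align}
E_n\big(t,(4n+1)\eps\big)&\le C_n\big(K_n(t,\eps)+t^nh(\eps)^{n+1}\big),\label{eq:direct}\\
K_n\big(t,(19n)^n\eps\big)&\le C_n\big(E_n(t,\eps)+t^nh(\eps)^{n+1}\big).\label{eq:converse}
\end{align}
\end{theorem}

\begin{corollary}\label{cor:iff}
For any L\'evy process and any $n\ge1$, the following are equivalent.
\begin{enumerate}
\item[(a)] There are functions $d_1,\dots,d_n$ such that, for every $\eps>0$,
\[
\sup_{|x|>\eps}\Big|T_t(x)-\sum_{k=1}^nd_k(x)t^k\Big|=O(t^{n+1})\quad\text{as }t\to0.
\]
\item[(b)] $L^nG_\eps\in L^\infty(\R)$ for every $\eps>0$.
\end{enumerate}
\end{corollary}

For $\gamma>0$, let $\mathcal C^\gamma$ be the H\"older--Zygmund space, with norm $\|g\|_\infty+\sup_{r>0}r^{-\gamma}\|\nabla_r^{\lfloor\gamma\rfloor+1}g\|_\infty$, where $\nabla_rg=g(\cdot+r)-g$. It is the usual H\"older space if $\gamma$ is not an integer, and $\mathcal C^1$ contains the bounded Lipschitz functions.

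\begin{theorem}\label{th:holder}
Let $n\ge1$, $\alpha\in(0,2]$ and $\gamma>(n-1)\alpha$. Assume that
\[
h(r)\le Mr^{-\alpha}\quad(0<r\le\eps),\qquad \|G_\eps(\eps\,\cdot)\|_{\mathcal C^\gamma}\le M\eps^{-\alpha}.
\]
For each $|x|>(4n+1)\eps$ there are numbers $d_1(x)=T(x),d_2(x),\dots,d_n(x)$ such that
\[
\Big|T_t(x)-\sum_{k=1}^nd_k(x)t^k\Big|\le C\,\Psi_{n,\gamma}(u)\qquad\text{whenever }u\le1.
\]
Conversely, for some process satisfying the assumptions, the left-hand side at $x=8n\eps$ is at least $c\,\Psi_{n,\gamma}(u)$ whenever $u\le c$. The constants $c,C>0$ depend only on $n,\alpha,\gamma$.
\end{theorem}

\subsection{Discussion}

\noindent\textbf{Optimality of the results} The additive term in Theorem \ref{th:exact} is the order of $E_n$ for a Poisson process with large jumps. The theorem thus determines the remainder down to this order, up to a constant and a change of the cutoff by a factor depending on $n$. It concerns the supremum over levels. At a particular level cancellations may occur, and we do not claim a characterisation there. The numerical constants in Theorems \ref{th:point} and \ref{th:exact} are not optimised.

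The rate $\Psi_{1,1+\beta}$ in Corollary \ref{cor:class} is attained for every $(\alpha,\beta)$. For $\beta=0$ this is Theorem \ref{th:const}. For $\beta>0$ it follows from the examples of Section \ref{sec:pholder} with $n=1$ and $\gamma=1+\beta$, whose left tails at $-x$ are $O(t^2)$. In particular the rate $t^2$ fails for $\beta=\alpha-1$.\medskip

\noindent\textbf{Strategy of the proofs} As in \cite{FH,DM}, we begin by isolating the large jumps. This reduces the first order to a generalised moment of the small jumps. The limits of such moments under H\"older conditions were studied by Jacod \cite{J} and by K\"uhn and Schilling \cite{KS}; we need bounds for fixed $t$.

For Theorem \ref{th:exact} we show that $T_s/s$ is, away from the origin, a perturbation of the orbit of $G_\eps$ under the semigroup. The comparison of an orbit with a $K$-functional through Steklov means is classical \cite{BB}. The difficulty in \eqref{eq:converse} is that $L$ is nonlocal, while the information is available only away from the origin. We overcome it with an interior estimate and a compactly supported approximate inverse of $L$ (Lemmas \ref{lem:loc} and \ref{lem:par}). Unlike the interior Schauder estimates of \cite{K}, these do not require a transition density.

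\subsection{Examples}

\begin{enumerate}
\item \textbf{Processes with a Gaussian part.} If $\Sigma>0$, condition (a) of Corollary \ref{cor:iff} holds if and only if $\nu$ has a density whose weak derivatives of orders $0,\dots,2n-1$ are bounded on each set $\{|x|>\eps\}$ (see Appendix \ref{sec:pex}). For $n=1$, the uniform rate $t^2$ is thus equivalent to the density being Lipschitz away from the origin.
\item \textbf{Finite variation processes.} Here $rh(r)$ is bounded near $0$. Theorem \ref{th:point}, with $\omega$ linear and $r$ proportional to $t$, gives $T_t(x)=tT(x)+O(t^2)$ whenever $\nu([x-y,x+y])=O(y)$. By Lebesgue's differentiation theorem this holds for almost every $x$, even if $\nu$ is singular.
\item \textbf{Discontinuous densities.} In the second class of Theorem \ref{th:const}, Theorem \ref{th:holder} applies with $\gamma=1$ and $M$ multiplied by a constant. If $\alpha<1/n$, it gives an expansion of order $n$ with remainder $O(u^{n+1})$, with no continuity assumption on $f$.
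\end{enumerate}

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

The letter $C$ denotes constants depending only on those of $n,\alpha,\beta,\gamma$ that appear in the statement being proved. All statements are invariant under scaling. Indeed, for $\tilde X_t=X_{ct}/\eps$,
\[
\tilde h(r)=c\,h(\eps r),\quad \tilde T(x)=c\,T(\eps x),\quad \tilde E_n(t,r)=cE_n(ct,\eps r),\quad\tilde K_n(t,r)=cK_n(ct,\eps r).
\]
The definition of $h$ gives $h(R)\le2h(r)$ for $r\le R$, $\lambda_{\eps/3}\le9h(\eps)$, and
\begin{equation}\label{eq:mom}
|\E Y_t(r)|\le r\,th(r),\qquad \E Y_t(r)^2\le r^2\,th(r)\qquad\text{if }th(r)\le1.
\end{equation}
The first lemma is a standard iteration of Pruitt's maximal inequality.

\begin{lemma}\label{lem:tail}
For $0<r\le R$, $t>0$ and integers $m\ge1$,
$\ \PP\big(|Y_t(r)|\ge(2m-1)r\big)\le\big(2(R/r)^2th(R)\big)^m$.
\end{lemma}

\begin{lemma}\label{lem:one}
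Let $\mathcal A\subset\{|y|\ge\eps\}$ be a Borel set and $F(y):=\nu(\{z:|z|>\eps/3,\ y+z\in\mathcal A\})-\nu(\mathcal A)$. Then $|F|\le9h(\eps)$ and, for all $t>0$,
\[
\big|\PP(X_t\in\mathcal A)-t\nu(\mathcal A)-t\,\E F(Y_t(\eps))\big|\le333\,t^2h(\eps)^2.
\]
\end{lemma}

\subsection{Proof of Theorem \ref{th:point} and Corollary \ref{cor:class}}

Write $h=h(\eps)$. If $th>1$, the left-hand side is at most $1\vee t\lambda_\eps\le t^2h^2$. Let $th\le1$, set $\omega(0)=0$ and take $\mathcal A=(x,\infty)$ in Lemma \ref{lem:one}. Since $F(y)=T(x-y)-T(x)$ for $|y|\le\eps/2$,
\[
|F(y)-ay|\le\omega(|y|)+(36h+2|a|\eps)\,y^2/\eps^2,\qquad y\in\R.
\]
By \eqref{eq:mom}, $|\E F(Y_t(\eps))|\le\E\,\omega(|Y_t(\eps)|)+(36h+3|a|\eps)th$.

Now $Y_t(\eps)=Y_t(r)+\sum_{i\le N}\xi_i$, where the $\xi_i$ are the jumps with modulus in $(r,\eps]$ and $N$ is Poisson with mean at most $1$. The function $\sqrt\omega$ is subadditive, because $\sqrt{\omega(y)}/y$ is nonincreasing. Hence
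\[
\omega(|Y_t(\eps)|)\le2\omega(|Y_t(r)|)+2N\sum_{i\le N}\omega(|\xi_i|).
\]
As $\omega(y)\le\omega(r)(1+y^2/r^2)$, the first term has mean at most $4\omega(r)$, by \eqref{eq:mom}. As $\E N^2\le2\E N$, the second has mean at most $4t\int_{r<|y|\le\eps}\omega(|y|)\nu(dy)$. This proves the theorem.

For the corollary, scale to $\eps=M=1$, so that $u=t$. The left-hand side is at most $1\vee v$, so we may assume that $v$ is smaller than a suitable constant. The theorem applies to both tails with $a=f(\pm x)\le1$ and $\omega(y)=Cy^{1+\beta}$. For $r\le1$, the bound on $f$ gives
\[
th(r)\le C\big(ur^{-\alpha}+vr^{-1}+t\Sigma^2r^{-2}+\1_{\alpha=1}ur^{-1}\log(1/r)\big).
\]
Take $r=C'(u^{1/\alpha}+v+\Sigma\sqrt t+\1_{\alpha=1}u\log(1/u))$. Then $th(r)\le1$ if $C'$ is large, and $r\le1$ if $v$ is small. The error is at most
\[
C\Big(v^2+ur^{1+\beta}+u^2\int_{u^{1/\alpha}}^1y^{\beta-\alpha}dy\Big),
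\]
which is of the stated order.\qed

\subsection{Proof of Theorem \ref{th:const}}

Scale to $\eps=M=1$, so that $u=t$.

\paragraph{Case $\alpha\in[1,2)$.} The claims are trivial for $v>1$, so let $v\le1$. Apply Lemma \ref{lem:one} to $\mathcal A=\{|y|>1\}$. For $0<y\le1/2$,
\[
F(y)=\nu((1-y,1])-\nu([-1-y,-1)).
\]
Both terms lie in $[0,y+Cy^2]$, and negative $y$ are treated in the same way. Thus $|F(y)|\le|y|+C(1+h(1))y^2$ on $\R$. With $\bar Y_t=Y_t(1)-tb(1)$, \eqref{eq:mom} gives
\[
|\mathcal R|\le t\,\E|\bar Y_t|+Cv^2.
\]
Let $S$ be the symmetric pure jump process with L\'evy density $p(|y|)\1_{|y|\le1}$. In law, $S_t$ is the sum of $\bar Y_t$ and an independent centred variable, so $\E|\bar Y_t|\le\E|S_t|$ by Jensen's inequality. For $X=S$ we have $F\ge0$, and $F(y)\ge|y|$ on $[-1/2,1/2]$. Hence $F(y)\ge|y|-2y^2$ on $\R$, and $\mathcal R\ge t\,\E|S_t|-Ct^2$.

The characteristic exponent $\psi$ of $S$ satisfies $\psi(\xi)\le C\xi^2$ and $0\le k_\alpha|\xi|^\alpha-\psi(\xi)\le4$. Therefore
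\[
\E|S_t|=\frac2\pi\int_0^\infty\frac{1-e^{-t\psi(\xi)}}{\xi^2}d\xi=\frac2\pi\int_1^\infty\frac{1-e^{-tk_\alpha\xi^\alpha}}{\xi^2}d\xi+O(t)=\frac{\Theta_\alpha(t)}t+O(t),
\]
which completes this case.

\paragraph{Case $\alpha\in(0,1)$.} We need the solution of a variational problem.

\begin{lemma}\label{lem:var}
Let $w(y):=\int_1^{1+y}p$. Over measurable functions $0\le g\le p$ on $(0,1)$, the maximum of
\[
\mathcal J(g):=\int_0^1wg-\frac12\iint_{(0,1)^2}\1_{x+y>1}\,g(x)g(y)\,dx\,dy
\]
is attained and equals $j_\alpha$.
\end{lemma}

Set
\[
\kappa(x,y):=\1_{|x+y|>1}-\1_{|x|>1}-\1_{|y|>1},\qquad\mathcal Q(f):=\frac12\iint\kappa(x,y)f(x)f(y)\,dx\,dy.
\]
Since $\alpha<1$, the function $\kappa(x,y)p(|x|)p(|y|)$ is integrable. On the class considered, $h(r)\le Cr^{-\alpha}$, and $G_{1/10}$ is bounded and Lipschitz with uniform constants. We apply Theorem \ref{th:holder}, whose proof does not use the present theorem, with $n=2$, $\gamma=1$ and cutoff $1/10$. It gives a number $d(f)$ such that $|\mathcal R-d(f)t^2|\le Ct^{2+\delta}$ for $t\le1/C$.

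For $f_\eta=f\1_{|y|>\eta}$ the process is compound Poisson, and expanding its law gives $d(f_\eta)=\mathcal Q(f_\eta)$. Let $\eta\to0$. The probabilities converge, because $X_t$ has no atom outside $0$, and $\mathcal Q(f_\eta)\to\mathcal Q(f)$. Hence
\[
|\mathcal R-\mathcal Q(f)t^2|\le Ct^{2+\delta},
\]
first for $t\le1/C$ and then, after enlarging $C$, for all $t$. It remains to optimise $\mathcal Q$.

The kernel $\kappa$ is nonnegative on $[-1,1]^2$ and nonpositive elsewhere. The maximum of $\mathcal Q$ is therefore attained at $f(y)=p(|y|)\1_{|y|\le1}$, and equals
\[
\frac1\alpha\int_0^1x^{-1-\alpha}\big((1-x)^{-\alpha}-1\big)dx=c_\alpha^+.
\]
For the minimum we may take $f(y)=p(|y|)$ for $|y|>1$, and then
\[
-\mathcal Q(f)=\frac2{\alpha^2}+\iint_{x,y>1,\ |x-y|<1}p(x)p(y)\,dx\,dy+\mathcal J(f)+\mathcal J(f(-\,\cdot)).
\]
By Lemma \ref{lem:var}, the largest value of the right-hand side is $c_\alpha^-$.\qed

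\subsection{Proof of Theorem \ref{th:exact}}

Lemma \ref{lem:tail} gives $|T_s(x)|\le3sh(\eps)$ for $|x|>\eps$, and $K_n(t,r)\le\lambda_r$ by taking $g=0$. So the theorem is trivial if $th(\eps)>1$ or $h(\eps)=0$. By scaling we may take $\eps=1$ and $h(1)=1$. In fact we only use
\begin{equation}\label{eq:norm}
t\le1\qquad\text{and}\qquad h(r)\le2\ \text{ for all }r\ge1,
\end{equation}
a condition which is preserved when $X$ is replaced by $X/R$ with $R\ge1$.

We identify finite measures and compactly supported distributions with the convolution operators they define. These operators commute, $I=\delta_0$, and $\|\mu\|_1$ is the total variation norm. Let $P_s$ and $Q_s$ be the laws of $X_s$ and $Y_s:=Y_s(1)$, and let $G:=G_1$. Write
\[
L=A+J,\qquad J:=\1_{|y|>1}\nu-\lambda_1\delta_0.
\]
Then $A$ is the generator of $(Q_s)$ and is supported in $[-1,1]$, while $\|J\|_1\le4$ and $\|G\|_\infty\le2$. Let $B:=-dG$. This is a signed measure of total mass $0$, with $\|B\|_1\le C$. Define
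\[
\Phi_s:=P_s\int_0^1e^{-\theta sB}d\theta .
\]
The following three lemmas hold under \eqref{eq:norm}.

\begin{lemma}\label{lem:rep}
For $0<s\le1$ and $|x|>4n+1$, one has $|T_s(x)/s-\Phi_sG(x)|\le Cs^n$.
\end{lemma}

\begin{lemma}\label{lem:loc}
Let $\|\cdot\|$ be either the $L^\infty$ norm or the total variation norm, and let $\|\cdot\|_{(R)}$ be the same norm on $\{|x|>R\}$, where $R>0$. Let $j\ge0$, and let $\chi\in C_b^\infty$ vanish on $\{|x|\le R+2j+1\}$. If $\|g\|<\infty$, then
\[
\|A^j(\chi g)\|\le C_j\|\chi\|_{C_b^{2j}}\sum_{i=0}^j\|A^ig\|_{(R)} .
\]
\end{lemma}

\begin{lemma}\label{lem:par}
There is a measure $\Pi$ supported in $[-12,12]$ such that $\zeta:=I+L\Pi$ and $L\zeta$ are finite measures, and $\|\Pi\|_1+\|\zeta\|_1+\|L\zeta\|_1\le C$.
\end{lemma}

\paragraph{Proof of \eqref{eq:direct}.} Let first $g\in C_b^\infty$. By Taylor's formula for $s\mapsto P_sg(x)$, the polynomial $\sum_{i<n}s^iL^ig(x)/i!$ is bounded on $[0,1]$ by $\|g\|_\infty+\|L^ng\|_\infty$. Hence
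\begin{equation}\label{eq:LK}
\|L^ig\|_\infty\le C(\|g\|_\infty+\|L^ng\|_\infty),\qquad i\le n.
\end{equation}
Since $\partial_s^n\Phi_sg=\int_0^1P_se^{-\theta sB}(L-\theta B)^ng\,d\theta$, the function $s\mapsto\Phi_sg(x)$ is within $Ct^n(\|g\|_\infty+\|L^ng\|_\infty)$ of a polynomial of degree less than $n$ on $[0,t]$.

Now let $g$ be any competitor in $K_n(t,1)$, and put $\eta=\|G-g\|_\infty+t^n\|L^ng\|_\infty$. Let $\varrho_k$ be a smooth probability density supported in $[-1/k,0]$. Applying the above to $\varrho_k*g$, we see that $s\mapsto(\varrho_k*\Phi_sG)(x)$ is within $C(\eta+t^n)$ of a polynomial $q_k$ of degree less than $n$ on $[0,t]$. As $\Phi_sG$ is right-continuous, $(\varrho_k*\Phi_sG)(x)\to\Phi_sG(x)$ for every $x$ and $s$. The $q_k$ are bounded on $[0,t]$, so they converge along a subsequence. Lemma \ref{lem:rep} now gives $E_n(t,4n+1)\le C(\eta+t^n)$.

\paragraph{Proof of \eqref{eq:converse}.} We prove the following claim, for $1\le j\le n$ and $\Lambda\ge1$.
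\begin{quote}
If $E_n(t,1)\le\Lambda t^n$ and $K_i(t,1)\le\Lambda t^i$ for $1\le i<j$, then $K_i(t,19n)\le C\Lambda t^i$ for $1\le i\le j$.
\end{quote}
The hypothesis holds for $j=1$ with $\Lambda=1+t^{-n}E_n(t,1)$. As $E_n(t,\cdot)$ is nonincreasing, the conclusion says that $X/(19n)$ satisfies the hypothesis with $j+1$ and $C\Lambda$. So $n$ applications of the claim give \eqref{eq:converse}.

\emph{Step 1: finite differences.} Let $0<\tau\le t/n$, and put $\Delta_\tau:=P_\tau-I$ and $V_\tau:=\tau^{-1}\int_0^\tau P_sds$, so that $\Delta_\tau=\tau LV_\tau$. The hypothesis on the $K_i$ and Lemma \ref{lem:par} give
\begin{equation}\label{eq:known}
\|\Delta_\tau^iG\|_\infty\le C\Lambda t^i\quad(0\le i<j),\qquad\|\Delta_\tau\Pi\|_1\le Ct.
\end{equation}
The $n$-th difference of $s\mapsto\Phi_s$ is
\begin{equation}\label{eq:W}
W_\tau:=\sum_{k=0}^n(-1)^{n-k}\binom nk\Phi_{k\tau}=\int_0^1\big(\Delta_\tau+P_\tau(e^{-\theta\tau B}-I)\big)^nd\theta=\Delta_\tau^n+\sum_{i=1}^n\mu_i\Delta_\tau^{n-i},
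\end{equation}
where $\|\mu_i\|_1\le Ct^i$. Let $|x|>4n+1$. By Lemma \ref{lem:rep}, $s\mapsto\Phi_sG(x)$ is within $C\Lambda t^n$ of a polynomial of degree less than $n$ on $(0,t]$. This extends to $s=0$ if $G$ is continuous at $x$. Hence $|W_\tau G|\le C\Lambda t^n$ a.e.\ on $\{|x|>4n+1\}$.

By \eqref{eq:known}, for $1\le i\le n$,
\[
\|\mu_i\Delta_\tau^{n-i}G\|_\infty\le C\Lambda t^{i+(n-i)\wedge(j-1)}\le C\Lambda t^j,\qquad
\|\Pi^{n-j}\mu_i\Delta_\tau^{n-i}G\|_\infty\le C\Lambda t^n .
\]
For the second bound, write $\Pi^{n-j}\Delta_\tau^{n-i}$ as $(\Delta_\tau\Pi)^{n-j}\Delta_\tau^{j-i}$ if $i\le j$, and as $(\Delta_\tau\Pi)^{n-i}\Pi^{i-j}$ if $i>j$. Since $\Pi^{n-j}$ is supported in $\{|x|\le12(n-1)\}$, \eqref{eq:W} yields
\begin{equation}\label{eq:local}
|\Delta_\tau^nG|\le C\Lambda t^j,\qquad|\Pi^{n-j}\Delta_\tau^nG|\le C\Lambda t^n\qquad\text{a.e.\ on }\Omega:=\{|x|>16n\}.
\end{equation}

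\emph{Step 2: a competitor on $\Omega$.} Let $\vartheta=t/n^2$ and consider the Steklov mean
\[
g:=\sum_{k=1}^n(-1)^{k+1}\binom nkV_{k\vartheta}^nG,\qquad\text{for which}\qquad G-g=\vartheta^{-n}\int_{[0,\vartheta]^n}(-\Delta_{s_1+\dots+s_n})^nG\,ds.
\]
We have $L^iV_\tau^n=\tau^{-i}V_\tau^{n-i}\Delta_\tau^i$ for $i\le n$. So \eqref{eq:known} and \eqref{eq:local} give
\[
\|L^ig\|_\infty\le C\Lambda\quad(i<j),\qquad\text{and}\qquad |G-g|\le C\Lambda t^j,\quad|\Pi^{n-j}L^ng|\le C\Lambda\quad\text{a.e.\ on }\Omega.
\]
Moreover
\[
\Pi^{n-j}L^ng=(\zeta-I)^{n-j}L^jg=(-1)^{n-j}L^jg+\mu\,(L\zeta)\,L^{j-1}g,
\]
where $\mu$ is a polynomial in $\zeta$ with $\|\mu\|_1\le C$. The last term is bounded by $C\Lambda$ on $\R$. Therefore $|L^jg|\le C\Lambda$ on $\Omega$. Expanding $A^i=(L-J)^i$, we get $|A^ig|\le C\Lambda$ on $\Omega$ for all $i\le j$.

\emph{Step 3: localisation.} Let $\chi=\phi(\cdot/(19n))$, so that $\chi G=G_{19n}$ and $\|G_{19n}-\chi g\|_\infty\le C\Lambda t^j$. Lemma \ref{lem:loc} with $R=16n$ gives $\|A^i(\chi g)\|_\infty\le C\Lambda$, and hence $\|L^i(\chi g)\|_\infty\le C\Lambda$, for $i\le j$. Using $\chi g$ as a competitor in $K_i(t,19n)$ proves the claim.\qed

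\subsection{Proof of Corollary \ref{cor:iff} and Theorem \ref{th:holder}}\label{sec:pholder}

The polynomial in the definition of $E_n$ may depend on $t$. The usual dyadic argument of Campanato removes this dependence.

\begin{lemma}\label{lem:dyadic}
Let $\varphi(t)$ be $t^\theta$ or $t^\theta\log(e+1/t)$, with $\theta>n-1$. Suppose that for each $t\le1$ a function $F$ is within $\varphi(t)$, on $(0,t]$, of a polynomial of degree less than $n$. Then there is one such polynomial $q$ with $|F(t)-q(t)|\le C_{n,\theta}\,\varphi(t)$ for all $t\le1$.
\end{lemma}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Under (b), $K_n(t,\eps)\le t^n\|L^nG_\eps\|_\infty$, and (a) follows from \eqref{eq:direct} and Lemma \ref{lem:dyadic}. The coefficients do not depend on $\eps$, by uniqueness of asymptotic expansions. Under (a), \eqref{eq:converse} gives $K_n(t,\eps)=O(t^n)$ for every $\eps$. So $G_\eps$ is a limit in $L^\infty$ of functions $g_k$ with $\sup_k\|L^ng_k\|_\infty<\infty$, and (b) follows by weak-$*$ compactness.
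\end{proof}

\begin{proof}[Proof of Theorem \ref{th:holder}]
Scale to $\eps=M=1$. We keep the notation of the previous subsection.

\emph{Upper bound.} Since $\mathcal C^\gamma=B^\gamma_{\infty,\infty}$ (see \cite[Section 2.5]{T}), the Littlewood--Paley decomposition gives $G=\sum_{k\ge0}g_k$ with $\|g_k^{(i)}\|_\infty\le C2^{k(i-\gamma)}$ for $i\le2n$. Splitting the integral in $L$ at $r$ gives
\[
\|Lg\|_\infty\le h(r)\big(2\|g\|_\infty+r\|g'\|_\infty+r^2\|g''\|_\infty\big).
\]
Iterating this with $r=2^{-k}$, we obtain
\begin{equation}\label{eq:LP}
\|L^ig_k\|_\infty\le C2^{k(i\alpha-\gamma)},\qquad i\le n.
\end{equation}
Let $t\le1$ and $2^l\le t^{-1/\alpha}<2^{l+1}$. The competitor $\sum_{k\le l}g_k$ shows that
\[
K_n(t,1)\le C\Big(2^{-l\gamma}+t^n\sum_{k\le l}2^{k(n\alpha-\gamma)}\Big)\le C\,\Psi_{n,\gamma}(t)/t.
\]
We conclude by \eqref{eq:direct} and Lemma \ref{lem:dyadic}. The value of $d_1$ is given by \eqref{eq:limit}.

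\emph{Lower bound.} Let $x=8n$. If $\gamma>n\alpha$, take a compound Poisson process with small intensity $\lambda$ and a smooth L\'evy density supported in $(x,x+1)$. Then $T_t(x)=1-e^{-\lambda t}$, and the claim is clear.

Let $\gamma\le n\alpha$. The function $w_\gamma(y):=\int_1^\infty\cos(\xi y)\xi^{-1-\gamma}d\xi$ belongs to $\mathcal C^\gamma$, because $|\nabla_r^m\cos(\xi\,\cdot)|\le(2\wedge r\xi)^m$. Set
\[
z(y):=(y_+)^\gamma\quad\text{if }\gamma\le1,\qquad z(y):=w_\gamma(y)+\frac y{\gamma-1}\quad\text{if }\gamma>1.
\]
The function $z$ is nondecreasing, absolutely continuous and locally in $\mathcal C^\gamma$. Its even part is $c_0w_\gamma$ plus a smooth function, with $c_0\ne0$. For $\gamma\le1$ this follows from the fact that $|y|^\gamma$ is a multiple of $\int_0^\infty(1-\cos\xi y)\xi^{-1-\gamma}d\xi$.

Let $\chi\ge0$ be smooth, equal to $1$ on $[-2n,2n]$ and supported in $[-3n,3n]$. Take $X=Y+Z$ with independent terms. Here $Z$ is compound Poisson with L\'evy density $(\chi z')(x-\cdot)$, and $Y$ is the symmetric pure jump process with L\'evy density $|y|^{-1-\alpha}\1_{|y|\le1}$, or a Brownian motion if $\alpha=2$. After the triplet is multiplied by a small constant, the assumptions of the theorem hold. The exponent $\psi$ of $Y$ is comparable to $\xi^\alpha$ on $[1,\infty)$.

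Write $\equiv$ for equality up to a polynomial in $t$ of degree less than $n$ and a term $O(t^n)$. We have $\Phi_t=Q_t(I+t\,m_t)$, where $m_t$ is an entire function of $t$ with values in the finite measures. By \eqref{eq:LP} and $\gamma>(n-1)\alpha$, the function $t\mapsto Q_tm_tG(x)$ is of class $C^{n-1}$. Lemma \ref{lem:rep} therefore gives $T_t(x)/t\equiv\E G(x-Y_t)$.

On $[-2n,2n]$, $G(x-\cdot)$ is a positive multiple of $z$ plus a constant, and $\PP(|Y_t|>2n)=O(t^n)$ by Lemma \ref{lem:tail}. Odd functions contribute nothing to the expectation, and $\E g(Y_t)\equiv0$ for $g\in C_b^\infty$. Hence, for some $c_1\ne0$,
\[
\frac{T_t(x)}t\equiv c_1\E w_\gamma(Y_t)\equiv c_1\int_1^\infty\Big(e^{-t\psi(\xi)}-\sum_{k<n}\frac{(-t\psi(\xi))^k}{k!}\Big)\frac{d\xi}{\xi^{1+\gamma}}.
\]
The last integral is $o(t^{n-1})$ by dominated convergence, so the polynomial omitted here is $\sum_kd_k(x)t^{k-1}$. The bracket has the sign of $(-1)^n$ and modulus at least $e^{-t\psi}(t\psi)^n/n!$. The modulus of the integral is thus at least a constant times $t^n\int_1^{t^{-1/\alpha}}\xi^{n\alpha-\gamma-1}d\xi$. As $t\to0$, this is of order $\Psi_{n,\gamma}(t)/t$ and dominates the term $O(t^n)$.
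\end{proof}

\appendix
\section{Technical lemmas and additional proofs}\label{sec:app}

\subsection{Proof of Lemma \ref{lem:tail}}

Let $\rho=\PP(\sup_{s\le t}|Y_s(r)|\ge r)$ and $a=t|b(r)|/r$. If $a<1$, Kolmogorov's inequality gives $\rho(1-a)^2\le t\sigma^2(r)/r^2$. In all cases, therefore, $\rho\le t\sigma^2(r)/r^2+2a$. Since $|b(r)|\le|b(R)|+(\sigma^2(R)-\sigma^2(r))/r$, we get $\rho\le2(R/r)^2th(R)$.

Let $\tau_0=0$, and let $\tau_k$ be the first time after $\tau_{k-1}$ at which $Y(r)$ is at distance at least $r$ from its value at $\tau_{k-1}$. Each of these displacements is at most $2r$. So $|Y_t(r)|\ge(2m-1)r$ implies $\tau_m\le t$. By the strong Markov property, this event has probability at most $\rho^m$.\qed

\subsection{Proof of Lemma \ref{lem:one}}

Let $N=N_t(\eps/3)$, $\lambda=\lambda_{\eps/3}$ and $h=h(\eps)$. The function $F$ vanishes at $0$ and takes its values in an interval of length $\lambda\le9h$. Conditioning on $N$ and using $k\PP(N=k)=t\lambda\PP(N=k-1)$ gives the Mecke identity $\E[N\1_{\mathcal A}(X_t)]=t\nu(\mathcal A)+t\,\E F(X_t)$. Hence
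\[
\PP(X_t\in\mathcal A)-t\nu(\mathcal A)-t\,\E F(X_t)=\E[(1-N)\1_{\mathcal A}(X_t)].
\]
The right-hand side is at least $-\E[N(N-1)]/2\ge-41t^2h^2$. It is at most $\PP(|Y_t(\eps/3)|\ge\eps)\le324t^2h^2$, by Lemma \ref{lem:tail} with $m=2$ and $R=\eps$. Finally, $|\E F(X_t)-\E F(Y_t(\eps))|\le9h\,t\lambda_\eps\le9th^2$.\qed

\subsection{Proof of Lemma \ref{lem:var}}

For $g_a:=p\1_{(0,a)}$ we have
\[
\mathcal J(g_a)=\int_0^ap(y)\Big(w(y)-\int_{y\wedge(1-y)}^yp\Big)dy.
\]
The bracket is positive on $(0,1/2]$ and decreasing on $[1/2,1)$, so $\max_a\mathcal J(g_a)=j_\alpha$. It suffices to find, for each $g$, some $a$ with $\mathcal J(g)\le\mathcal J(g_a)$.

Put $w_0:=w(1/2)\le\log(3/2)$. By concavity, $w(1)\le2w_0$, and $w(x)\ge2xw_0$ on $[0,1/2]$. For $x\in[0,1/2]$ let $V(x):=\int_{1-x}^1g$, and let $m:=V(1/2)$. If $g$ is multiplied by $\theta$ on $(1/2,1)$, the derivative of $\mathcal J$ in $\theta$ is at most $2w_0m-\theta m^2$. We may therefore assume that $m\le2w_0$. An integration by parts gives
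\[
\mathcal J(g)=\int_0^{1/2}g\,(w-V)+w_0m+\int_0^{1/2}p(2-x)V(x)dx-\frac{m^2}2.
\]
With $\ell(x,y):=p(x)(w(x)\wedge y)-p(2-x)y$, the bound $g(w-V)\le p(w-V)_+$ yields
\begin{equation}\label{eq:J}
\mathcal J(g)-\int_0^{1/2}pw\le w_0m-\frac{m^2}2-\int_0^{1/2}\ell(x,V(x))dx.
\end{equation}
Equality holds if $g=p$ and $V\le w$ on $(0,1/2)$.

\emph{Case $m\le w_0$.} Choose $a\ge1/2$ with $\int_{1/2}^ap=m$, and let $\iota(x):=\int_{1/2}^{1-x}p$. The function $V$ associated with $g_a$ is $V_a=(m-\iota)_+$, and $V_a\le V\le m$. Since $\iota(x)\ge\log(2-2x)\ge(1-2x)\log2$,
\[
w(x)-m+\iota(x)\ge\iota(x)-(1-2x)w_0\ge\iota(x)/3.
\]
In particular $V_a\le w$, so \eqref{eq:J} is an equality for $g_a$. It remains to check that $\ell(x,V)\ge\ell(x,V_a)$. Where $V\le w$, this holds because $\ell(x,\cdot)$ increases on $[0,w(x)]$. Where $V>w$, we use $p(2-x)\le2/3$ to get
\[
\ell(x,V)-\ell(x,V_a)\ge p(x)(w-V_a)-\tfrac23(m-V_a).
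\]
If $V_a>0$, this is at least $2\iota/3-2\iota/3=0$, as $p(x)\ge2$. If $V_a=0$, it is at least $2w_0-2m/3\ge0$.

\emph{Case $w_0<m\le2w_0$.} On $(0,1/2)$ we have $w\wedge V\ge wV/m$, $pw\ge p(1/2)w_0$ and $p(2-x)\le p(1/2)/3$. Hence $\ell(x,V)\ge p(1/2)(w_0/m-1/3)V$. Also $m^2/2=\int_0^{1/2}VV'\le p(1/2)\int_0^{1/2}V$. So the right-hand side of \eqref{eq:J} is at most $w_0m/2-m^2/3\le w_0^2/6$.

Now choose $a$ with $\int_{1/2}^ap=w_0/3$. Then $2a\le(3/2)^{1/3}<7/6$, so $p(1-y)\le(7/5)^2p(y)\le2p(y)$ on $(1/2,a)$. Thus $\int_{1-y}^yp\le3\int_{1/2}^yp$ there, and
\[
\mathcal J(g_a)-\int_0^{1/2}pw\ge\int_0^{w_0/3}(w_0-3s)ds=\frac{w_0^2}6.
\]
Again $\mathcal J(g)\le\mathcal J(g_a)$.\qed

\subsection{Proof of Lemma \ref{lem:rep}}

Let $H=\1_{(-\infty,0)}$, so that $T_s=P_sH-H$ and $BH=G$. The measure $B':=J-B$ is supported in $[-2,2]$, has total mass $0$ and satisfies $\|B'\|_1\le C$. From $P_s=Q_se^{sJ}$ we get
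\[
P_s-Q_se^{sB'}=P_s(I-e^{-sB})=s\Phi_sB.
\]
Hence $T_s-s\Phi_sG=\mu H-H$, where $\mu:=Q_se^{sB'}$. As $\mu$ has total mass $1$, $|\mu H(x)-H(x)|\le|\mu|(\{|y|\ge|x|\})$. Expand $e^{sB'}$. The terms of order larger than $n$ have total variation at most $Cs^{n+1}$ in all. The others are supported in $[-2n,2n]$, so for $|x|>4n+1$ they contribute at most $C\,\PP(|Y_s|\ge2n+1)$. By Lemma \ref{lem:tail}, this is at most $Cs^{n+1}$.\qed

\subsection{Proof of Lemma \ref{lem:loc}}

We first treat a smooth function $g$ all of whose derivatives have finite norm, and only assume that $\chi$ vanishes on $\{|x|\le R+2j\}$. Define the convolution operator
\[
Dg(x):=\Sigma^2g'(x)-\int_{|y|\le1}y\big(g(x-y)-g(x)\big)\nu(dy).
\]
With $\chi_y(x):=y^{-2}(\chi(x-y)-\chi(x)+y\chi'(x))$, direct computation gives
\begin{align}
A(\chi g)&=\chi Ag+\chi'Dg+\big(\tfrac{\Sigma^2}2\chi''-b(1)\chi'\big)g+\int_{|y|\le1}\chi_y\,g(\cdot-y)\,y^2\nu(dy),\label{eq:comA}\\
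D(\chi g)&=\chi Dg+\Sigma^2\chi'g-\int_{|y|\le1}y\big(\chi(\cdot-y)-\chi\big)g(\cdot-y)\nu(dy).\label{eq:comD}
\end{align}

\emph{Step 1: a global inequality.} We use the covariance identity for infinitely divisible laws (cf.\ \cite{HPS}), which follows by differentiating the characteristic function of $Y_s$:
\[
\E\big[(Y_s-\E Y_s)g(x-Y_s)\big]=-s\,Q_sDg(x).
\]
As $Y_s$ has variance at most $2s$, it gives $\|Q_sDg\|\le\sqrt{2/s}\,\|g\|$. As in the Kallman--Rota inequality, write $Dg=Q_\theta Dg-\int_0^\theta Q_sDAg\,ds$ and optimise over $\theta>0$. This yields
\begin{equation}\label{eq:KR}
\|Dg\|\le4\sqrt{\|g\|\,\|Ag\|}.
\end{equation}

\emph{Step 2: its local form.} We show that
\begin{equation}\label{eq:Dloc}
\|Dg\|_{(R+2)}\le C\big(\|g\|_{(R)}+\|Ag\|_{(R)}\big).
\end{equation}
By homogeneity, assume that the bracket is at most $1$. Let $R_k=R+1+2^{-k}$ and $a_k=1+\|Dg\|_{(R_k)}$. Choose a smooth $0\le\eta_k\le1$, equal to $1$ for $|x|\ge R_k$ and to $0$ for $|x|\le R_{k+1}$, with $|\eta_k'|+|\eta_k''|\le C4^k$. Formulas \eqref{eq:comA} and \eqref{eq:comD} for $\eta_k$ involve $g$ only on $\{|x|>R\}$. They give
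\[
\|A(\eta_kg)\|\le C4^ka_{k+1},\qquad a_k\le\|D(\eta_kg)\|+C4^k.
\]
By \eqref{eq:KR}, $a_k\le C4^k\sqrt{a_{k+1}}$. The sequence $(a_k)$ is bounded, so $\log a_0\le\sum_{k\ge0}2^{-k}\log(C4^k)$. This proves \eqref{eq:Dloc}.

\emph{Step 3: induction on $j$.} The case $j=0$ is trivial. For $j\ge1$, apply $A^{j-1}$ to \eqref{eq:comA} and use the induction hypothesis on each term. For the first and third terms, use it with radius $R$. For the second, use it with radius $R+2$, and bound $\|DA^ig\|_{(R+2)}$, $i<j$, by \eqref{eq:Dloc}. For the last, use it with radius $R+1$. This is allowed because $\chi_y$ vanishes on $\{|x|\le R+2j-1\}$, and it suffices because
\[
\|\chi_y\|_{C_b^{2j-2}}\le\|\chi\|_{C_b^{2j}},\qquad\|A^ig(\cdot-y)\|_{(R+1)}\le\|A^ig\|_{(R)},\qquad\int_{|y|\le1}y^2\nu(dy)\le2.
\]

For general $g$, apply this result with radius $R+1$ to $\varrho_k*g$, where $(\varrho_k)$ is a smooth approximate identity supported in $[-1,1]$. Then $\|A^i(\varrho_k*g)\|_{(R+1)}\le\|A^ig\|_{(R)}$, and $A^j(\chi(\varrho_k*g))\to A^j(\chi g)$ as distributions. Both norms are lower semicontinuous for this convergence.\qed

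\subsection{Proof of Lemma \ref{lem:par}}

The probability measure $U:=\int_0^\infty e^{-s}Q_sds$ satisfies $AU=U-\delta_0$. As $A$ is supported in $[-1,1]$, we have $A^2U=AU=U$ on $\{|x|>1\}$. Let $\tilde U(dx):=\phi(x/6)U(dx)$. Lemma \ref{lem:loc}, for the total variation norm and $R=1$, gives $\|A\tilde U\|_1+\|A^2\tilde U\|_1\le C$. The measure $\Pi:=U-\tilde U$ is supported in $[-12,12]$, and
\[
A\Pi=U-\delta_0-A\tilde U,\qquad\zeta=U-A\tilde U+J\Pi,\qquad L\zeta=U-\delta_0-A^2\tilde U+JA\Pi+J\zeta.
\]
Each of these has total variation at most $C$.\qed

\subsection{Proof of Lemma \ref{lem:dyadic}}

Let $q_k$ be the polynomial associated with $t=2^{-k}$. Then $|q_k-q_{k+1}|\le C\varphi(2^{-k})$ on $(0,2^{-k-1}]$. So the coefficient of $s^i$ in this difference is at most $C2^{ki}\varphi(2^{-k})$ in modulus. Since $i\le n-1<\theta$, the $q_k$ converge to a polynomial $q$. For $2^{-l-1}<t\le2^{-l}$,
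\[
|F(t)-q(t)|\le\varphi(2^{-l})+C\sum_{k\ge l}2^{(k-l)(n-1)}\varphi(2^{-k})\le C\varphi(t),
\]
with $C$ depending on $n$ and $\theta$.\qed

\subsection{Proof of Example 1}\label{sec:pex}

Here the constants may depend on $X$. For $g\in C_b^\infty$ and $r>0$,
\[
\big\|Lg-\tfrac{\Sigma^2}2g''\big\|_\infty\le\tfrac12(\sigma^2(r)-\Sigma^2)\|g''\|_\infty+|b(r)|\,\|g'\|_\infty+2\lambda_r\|g\|_\infty.
\]
Taking $r$ small and using $\|g'\|_\infty^2\le4\|g\|_\infty\|g''\|_\infty$, we get $\|g''\|_\infty\le C(\|g\|_\infty+\|Lg\|_\infty)$. Iteration and \eqref{eq:LK} give $\|g^{(2n)}\|_\infty\le C(\|g\|_\infty+\|L^ng\|_\infty)$. Conversely, $\|L^ng\|_\infty\le C\|g\|_{C_b^{2n}}$. By mollification, $L^nG_\eps\in L^\infty$ if and only if $G_\eps\in W^{2n,\infty}$. This holds for every $\eps$ exactly when the stated condition on the density does.\qed

\end{document}
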